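\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}
  {\begin{proof}[Claim proof]\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\Search}{\textup{\textsc{Search}}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{The Strong Core of Housing Markets in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
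\maketitle

\begin{abstract}
We determine the worst-case complexity of finding an allocation in the strong
core of a housing market with partial order preferences. For markets with $n$
agents and $m$ acceptable agent--house pairs, Schlotter and Mendoza-Cadena
solved this problem in $O(n^2m^{1+o(1)})$ time, allowing forced and forbidden
arcs. We give a deterministic algorithm that takes $O(nm)$ time and does not
require transitivity, and we show that $\Omega(nm)$ comparisons are necessary.
For semiorders and for orders given by a fixed number of criteria, we reduce the
time to $n^{2+o(1)}$, which is almost optimal for dense markets. A truly
subquadratic algorithm for sparse markets with semiorders would yield one for
B\"uchi games.
\end{abstract}

\section{Introduction}

In the housing market of Shapley and Scarf~\cite{SS}, every agent owns one
indivisible \emph{house}, and the houses are to be redistributed without
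payments. The model underlies kidney exchange~\cite{RSU} and many other forms of
barter. An allocation belongs to the \emph{strong core} if no coalition can
trade its own houses so that one member gains and no member loses.

Under strict preferences, the strong core consists of the allocation produced by
the Top Trading Cycle algorithm~\cite{RP}. Once ties are allowed it may be
empty, and Quint and Wako~\cite{QW} showed how to decide this in polynomial
time. Their method breaks down when preferences are partial orders. Schlotter
and Mendoza-Cadena~\cite{SM} overcame this obstacle: for a market with $n$
agents and $m$ acceptable agent--house pairs (\emph{arcs}), their algorithm
finds an allocation in the strong core, or reports that there is none, in
$O(n^2m^{1+o(1)})$ time.\footnote{We quote the arXiv version. Of the later
journal version~\cite{SMj} we have seen only the abstract, which announces the
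same results.} It also accepts lists of forced and forbidden arcs. We know of no
faster algorithm for partial orders, and of no earlier lower bound. This paper
gives upper and lower bounds that agree up to a constant factor.

\head{Motivation.}
If most houses are acceptable to most agents, then the bound of~\cite{SM} is
$n^{4+o(1)}$, whereas strict preferences can be handled in $O(n^2)$ time. It is
natural to ask how much of this gap is the true cost of incomparability. The
question matters most for the two kinds of preferences that~\cite{SM} identifies
in kidney exchange: dominance with respect to a few medical criteria, and
semiorders, in which small differences are ignored. Such markets are described
by $O(n^2)$ numbers. There is also reason to go beyond partial orders, since
majority votes and rules that combine criteria with thresholds can produce
intransitive preferences~\cite{Tv}.

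\head{Our contribution and organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:char} restates the
characterization of the strong core from~\cite{SM} and proves it without
transitivity.

Section~\ref{sec:find} contains our main result, Theorem~\ref{thm:main}: an
allocation in the strong core that respects given forced and forbidden arcs can
be found, if it exists, in $O(nm)$ time. The algorithm is deterministic and
works for arbitrary asymmetric preference relations. For a fixed number of
criteria with thresholds, which covers both kinds of preferences mentioned
above, it can be implemented in $n^{2+o(1)}$ time (Section~\ref{sec:criteria}).
It retains the incentive guarantee of~\cite{SM} (Section~\ref{sec:sp}).

Section~\ref{sec:lower} gives lower bounds. For partial orders, $\Omega(nm)$
comparisons are needed throughout the range $2n\le m\le n^2$, even with
randomization and without arc restrictions. For semiorders, $\Omega(m)$ steps
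are needed. We also reduce B\"uchi games in linear time to markets with
semiorders in which each agent accepts at most four houses. We close with open
questions in Section~\ref{sec:conclusion}. A star~($\star$) indicates that the
proof is in the appendix.

\head{Related work.}
The closest work is~\cite{SM}; Table~\ref{tab:results} compares the bounds.

\begin{table}[t]
\caption{Time needed to find an allocation in the strong core. The upper bounds
allow forced and forbidden arcs, and the lower bounds hold without them. The
number $d$ of criteria is constant.}
\label{tab:results}
\centering\smallskip
\begin{tabular}{@{}lccc@{}}
Preferences & Previous bound & New bound & Lower bound (Thm~\ref{thm:lower})\\
\toprule
Semiorders, $d$ criteria & $O(n^2m^{1+o(1)})$ \cite{SM}
 & $n^{2+o(1)}$ (Thm~\ref{thm:criteria}) & $\Omega(n^2)$ if $m=\Theta(n^2)$\\
Partial orders & $O(n^2m^{1+o(1)})$ \cite{SM}
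 & $O(nm)$ (Thm~\ref{thm:main}) & $\Omega(nm)$\\
Asymmetric relations & not considered
 & $O(nm)$ (Thm~\ref{thm:main}) & $\Omega(nm)$
\end{tabular}
\end{table}

Our algorithm draws on three sources. First, we keep the scheme of~\cite{SM},
which repeatedly splits off a set of agents and finds this set by discarding
strongly connected components that have no suitable perfect matching. The bound
in~\cite{SM} arises from up to $n$ splitting steps, each with up to $n$ rounds
of matching computations.

Second, we search for small sets before large ones and charge the work to the
agents removed. This idea, and the truncation of lists in
Section~\ref{sec:criteria}, are modelled on the hierarchical decomposition that
Chatterjee and Henzinger~\cite{CH} used for B\"uchi games, which goes back to
Henzinger, King and Warnow~\cite{HKW}.

Third, we replace repeated matching computations by the decremental flow
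algorithm of van den Brand et al.~\cite{decr}. Applied directly to the algorithm
of~\cite{SM}, this tool would not give $O(nm)$. It has a superconstant overhead,
and merely finding the arcs to delete could still take on the order of $nm$
comparisons in each splitting step. Restricting the search to small components
removes both difficulties.

For the ordinary core, problems with forced or forbidden arcs are
$\mathsf{NP}$-hard already under strict preferences~\cite{SBF}. Sandholtz and
Tai~\cite{ST} compute the strong core in quadratic time when ties occur only
between identical houses.

\section{Preliminaries}
\label{sec:prelim}

We write $[k]$ for $\{1,\dots,k\}$.

\head{Directed graphs.}
A loop counts as a cycle. An \emph{absorbing set} is a strongly connected
component with no outgoing arc; every nonempty digraph has one.

\head{Housing markets.}
A \emph{housing market}~$H$ has a finite set~$N$ of agents, and each house is
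named after its owner. Every agent~$a$ has a set $A(a)\subseteq N$ of
\emph{acceptable} houses, with $a\in A(a)$, and an \emph{asymmetric}
relation~$\succ_a$ on~$A(a)$: if $b\succ_a c$, then $c\not\succ_a b$. In
particular, $b\not\succ_a b$. We write $c\succeq_a b$ for $b\not\succ_a c$. An
unacceptable house is never preferred to an acceptable one. The model
of~\cite{SM} is the special case where the relations come from partial orders
on~$N$ and $A(a)=\{b:b\succeq_a a\}$. The markets in our lower bounds belong to
this special case once unacceptable houses are ranked last.

The \emph{underlying graph} is $(N,E)$, where $E=\{(a,b):b\in A(a)\}$. We put
$n=|N|$ and $m=|E|$, so $n\le m\le n^2$. An \emph{allocation on}
$R\subseteq N$ is a set $X\subseteq E\cap(R\times R)$ that forms
vertex-disjoint cycles covering~$R$. For an allocation or cycle~$X$, the
successor of~$a$ is denoted by~$X(a)$. A cycle $C\subseteq E\cap (R\times R)$
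\emph{blocks}~$X$ if $C(a)\succeq_a X(a)$ for all agents~$a$ on~$C$, and
$C(a)\succ_a X(a)$ for at least one of them. The \emph{strong core} consists of
the allocations on~$N$ that no cycle blocks.

Given a set $F\subseteq E$ of \emph{forbidden} arcs, a \emph{solution on}~$R$ is
an allocation on~$R$ that avoids~$F$ and is blocked by no cycle within~$R$. The
empty set is the solution on~$\emptyset$.

\head{Representation of preferences.}
The graph $(N,E)$ is given by adjacency lists. A \emph{comparison} takes two
arcs $(a,b)$ and $(a,c)$ and tells whether $b\succ_a c$; it costs constant time.
If the relations are given as lists of pairs, then lookup tables can be built in
$O(\sum_a|A(a)|^2)=O(nm)$ time. (A Hasse diagram would first have to be closed
transitively, and our bounds do not include that step.)

We say that preferences are \emph{given by $d$ criteria} if the input contains
an interval $[\ell_i(a,b),r_i(a,b)]$ for every $(a,b)\in E$ and $i\in[d]$, and
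\begin{equation}
\label{eq:criteria}
 b\succ_a c \iff \ell_i(a,b)>r_i(a,c)\ \text{ for all } i\in[d].
\end{equation}
The case $d=1$ gives the interval orders, and intervals of unit length then give
the \emph{semiorders}, which include the weak orders. Pareto dominance with
respect to scores $u_1,\dots,u_d$ is also covered: for the $i$-th criterion, use
the one-point interval at the lexicographic rank of $(u_i,\,u_1+\dots+u_d)$.

\head{Allocations under arc deletions.}
Let $S\subseteq N$ and $L\subseteq E\cap(S\times S)$. A \emph{monitor} for
$(S,L)$ is a data structure that reports, initially and after each deletion of
an arc from~$L$, whether $L$ contains an allocation on~$S$. We obtain monitors
from the following result.

\begin{theorem}[van den Brand et al.~\cite{decr}]
\label{thm:flow}
Consider a digraph with $\mu$ arcs whose capacities and costs are integers
bounded by a polynomial in~$\mu$, together with integer demands and a cost
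threshold. There is a deterministic algorithm that reports, after each of $Q$
arc deletions, whether a feasible flow of cost at most the threshold exists. Its
total time is $(\mu+Q)\,\mu^{o(1)}$.
\end{theorem}

\begin{remark}
\label{rem:monitor}
The allocations on~$S$ contained in~$L$ are the perfect matchings of the
bipartite graph with edge set~$L$ between the agents and the houses of~$S$. If
$|L|<|S|$, there are none. Otherwise, give each agent supply~1, each house
demand~1 and each arc capacity and cost~1, and use the threshold~$|S|$. By the
integrality of flows, Theorem~\ref{thm:flow} yields a monitor; the initial
answer is obtained by deleting a dummy arc. With $\mu=|S|+|L|$, its total time
is $\mu^{1+o(1)}$. Since $\mu\le2|S|^2$, this is also $O(\mu|S|)$. A single
allocation in~$L$ can be computed deterministically within the same
bounds~\cite{static}.
\end{remark}

\section{Characterizing the strong core through valid sets}
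\label{sec:char}

Fix a market~$H$, a set~$F$ of forbidden arcs, and a nonempty set
$R\subseteq N$. For an arc $(a,b)\in E$ with $a,b\in R$, we call the houses in
\[
 W_R(a,b)=\{c\in A(a)\cap R: c\succeq_a b\}
\]
its \emph{rivals}. The arc is \emph{undominated in}~$R$ if no $c\in A(a)\cap R$
satisfies $c\succ_a b$. Let $U_R$ be the set of such arcs. Asymmetry and the
definition of~$U_R$ give two facts.
\begin{itemize}
\item[(R1)] $W_R(a,b)$ contains~$b$, as well as every $c\in A(a)\cap R$ with
 $c\succ_a b$.
\item[(R2)] $W_R(a,b)$ contains every~$c$ with $(a,c)\in U_R$.
\end{itemize}

\begin{definition}
A nonempty set $T\subseteq R$ is \emph{valid in}~$R$ if there is an allocation
$Z\subseteq U_R\setminus F$ on~$T$ such that $W_R(e)\subseteq T$ for all
$e\in Z$. We call $Z$ a \emph{witness} of~$T$.
\end{definition}

By~(R2), no arc of~$U_R$ leaves a valid set. For partial orders, the next lemma
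is contained in the peak set characterization of~\cite{SM} and in the
correctness proof given there. Those arguments need only small changes to avoid
transitivity.

\begin{lemma}
\label{lem:valid}
The following hold.
\begin{itemize}
\item[(a)] Every solution on~$R$ contains a witness of a set that is valid
 in~$R$.
\item[(b)] If $T$ is valid in~$R$ with witness~$Z$, and $Y$ is a solution on
 $R\setminus T$, then $Z\cup Y$ is a solution on~$R$.
\item[(c)] If $T$ is valid in~$R$, then every solution on~$R$ restricts to a
 solution on $R\setminus T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $X$ be a solution on~$R$. Let $D$ be the digraph on~$R$ with the arcs
$(a,c)$ for $c\in W_R(a,X(a))$, and let $T$ be an absorbing set of~$D$. For
$a\in T$ we have $X(a)\in W_R(a,X(a))\subseteq T$, so $X$ restricts to an
allocation~$Z$ on~$T$ whose arcs have all their rivals in~$T$. Suppose that
$c\succ_aX(a)$ for some $a\in T$ and $c\in A(a)\cap R$. Then $c\in T$ by~(R1),
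and the arc $(a,c)$ together with a possibly empty path from $c$ to~$a$ in~$D$
blocks~$X$. This is impossible, so $Z\subseteq U_R\setminus F$.

(b) Suppose that $C$ blocks $Z\cup Y$. If $a\in T$ lies on~$C$, then
$C(a)\in W_R(a,Z(a))\subseteq T$. Thus $C$ lies within~$T$ or within
$R\setminus T$. In the first case nobody on~$C$ gains, because
$Z\subseteq U_R$. In the second case $C$ blocks~$Y$. Both are contradictions.

(c) Let $Z$ be a witness of~$T$ and $X$ a solution on~$R$. As $Z\subseteq U_R$,
we have $Z(v)\succeq_vX(v)$ for all $v\in T$. If $X(a)\notin T$ for some
$a\in T$, then $X(a)$ is not a rival of $(a,Z(a))$. Hence $Z(a)\succ_aX(a)$, and
the cycle of~$Z$ through~$a$ blocks~$X$. Therefore $X$ maps $T$ onto itself and
restricts to an allocation on $R\setminus T$. A cycle blocking this restriction
would block~$X$.
\end{proof}

\section{Finding an allocation in $O(nm)$ time}
\label{sec:find}

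We consider the following problem from~\cite{SM}, now for asymmetric relations.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textsc{Strong Core with Forbidden and Forced Arcs} (SCFFA):

\smallskip
\textbf{Input:} A housing market with underlying graph $(N,E)$, and sets
$F^+,F^-\subseteq E$.

\textbf{Task:} Return an allocation~$X$ in the strong core with
$F^+\subseteq X\subseteq E\setminus F^-$, or report that there is none.}}
\end{center}

As noted in~\cite{SM}, forcing an arc amounts to forbidding all other arcs with
the same tail. After $O(m)$ preprocessing, we therefore have a single set~$F$ of
forbidden arcs and seek a solution on~$N$.

By Lemma~\ref{lem:valid}, we may remove valid sets in any order. Our aim is to
find \emph{some} valid set~$T$ in $O(m|T|)$ time. This is possible because a
valid set of size at most~$s$ consists of strongly connected components of size
at most~$s$, and within such a component each agent has at most $s$ choices.

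\subsection{Algorithm for SCFFA}

For an integer $s\ge1$, an \emph{$s$-candidate set} for~$R$ is a subset of
$U_R\setminus F$ that includes every arc of $U_R\setminus F$ with at most $s$
rivals in~$R$. For general preferences we simply use $U_R\setminus F$. A smaller
candidate set is needed only in Section~\ref{sec:criteria}.

\begin{algorithm}[ht]
\caption{Solving SCFFA.}
\label{alg:main}
\begin{algorithmic}[1]
\Require A housing market with agent set $N$, and a set $F$ of forbidden arcs.
\Ensure A solution on $N$, or the answer ``none''.
\State $R\gets N$ and $X\gets\emptyset$.
\While{$R\neq\emptyset$} \label{l:round}
  \State $s\gets1$ and $T\gets\Search(R,s)$.
  \While{$T=\emptyset$}
    \If{$s\ge|R|$} \textbf{return} ``none''. \label{l:reject}
    \EndIf
    \State $s\gets2s$ and $T\gets\Search(R,s)$.
  \EndWhile
  \State Add a witness of $T$ to $X$, and set $R\gets R\setminus T$.
    \label{l:witness}
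\EndWhile
\State \textbf{return} $X$.
\Statex
\Procedure{Search}{$R,s$}
  \State Compute an $s$-candidate set $K$ for $R$.
  \State Compute the strongly connected components of $(R,K)$.
  \State $T\gets R$, and $L_S\gets K\cap(S\times S)$ for each small
    component $S$.
  \While{some component $S\subseteq T$ is large or has no allocation in $L_S$}
    \label{l:test}
    \State $T\gets T\setminus S$.
    \State For all small components $S'\subseteq T$, delete from $L_{S'}$ the
      arcs with a rival in $S$. \label{l:delete}
  \EndWhile
  \State \textbf{return} $T$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\head{Description of Algorithm~\ref{alg:main}.}
The set~$R$ holds the agents not yet served. A \emph{round} is one iteration of
the loop on line~\ref{l:round}. It calls \Search{} with the \emph{scales}
$s=1,2,4,\dots$ until a valid set appears. During a call, a strongly connected
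component of $(R,K)$ is \emph{small} if it has at most $s$ agents, and
\emph{large} otherwise. Large components are discarded without a test.
Discarding a component deletes the arcs that have a rival in it, which may cause
further components to be discarded. Rivals are always taken with respect to~$R$,
and all these deletions are forgotten when the next call begins.

\begin{example}
Let $N=\{a,b,c,d,e\}$, and let the arcs other than loops be $(a,b)$, $(b,a)$,
$(a,c)$, $(c,d)$, $(d,e)$ and $(e,c)$. Each agent prefers its other acceptable
houses to its own and has no further preference, and $F=\emptyset$. With
$K=U_N$, the components are $\{a,b\}$ and $\{c,d,e\}$. At scale~1 both are
large. At scale~2 the second is discarded; this deletes $(a,b)$, which has the
rival~$c$, so the first is discarded too. At scale~4 all five agents are
returned. If we add the preference $b\succ_ac$, then the call at scale~2 already
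returns $\{a,b\}$, without solving a matching problem on $\{c,d,e\}$.
\end{example}

\subsection{Correctness of Algorithm~\ref{alg:main}}

\begin{lemma}
\label{lem:search}
The set~$T$ returned by $\Search(R,s)$ contains every set of size at most~$s$
that is valid in~$R$. If $T\ne\emptyset$, then $T$ is valid in~$R$, and choosing
an allocation in the final set~$L_S$ for each component $S\subseteq T$ gives a
witness.
\end{lemma}

\begin{proof}
Whenever line~\ref{l:test} is reached, every small component $S\subseteq T$
satisfies
\begin{equation}
\label{eq:inv}
 L_S=\{e\in K\cap(S\times S):W_R(e)\subseteq T\}.
\end{equation}
At the end, each component $S\subseteq T$ is small and has an allocation
in~$L_S$. By~\eqref{eq:inv} and $K\subseteq U_R\setminus F$, these allocations
together form a witness, provided that $T\neq\emptyset$.

Now let $P$ be valid in~$R$ with witness~$Z$, and suppose that $|P|\le s$. Each
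arc of~$Z$ has at most $s$ rivals, so $Z\subseteq K$. No arc of~$U_R$, and hence
no arc of~$K$, leaves~$P$. Thus $P$ is a union of components, all of them small.
Each cycle of~$Z$ lies within one component, so $Z\cap(S\times S)$ is an
allocation on~$S$ for every component $S\subseteq P$. As long as $P\subseteq T$,
this allocation lies in~$L_S$ by~\eqref{eq:inv}. Consequently no component
of~$P$ can be the first component of~$P$ to be discarded, and $P\subseteq T$
holds to the end.
\end{proof}

\begin{lemma}
\label{lem:scales}
Algorithm~\ref{alg:main} is correct, and the scales of all its calls to
\Search{} sum to less than~$4n$.
\end{lemma}

\begin{proof}
Every completed round removes a valid set, by Lemma~\ref{lem:search}. If the
algorithm returns~$X$, then Lemma~\ref{lem:valid}(b), applied to the rounds in
reverse order, shows that $X$ is a solution on~$N$. If it stops on
line~\ref{l:reject}, then no set is valid in~$R$, by Lemma~\ref{lem:search}. So
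there is no solution on~$R$ by Lemma~\ref{lem:valid}(a), and none on~$N$ by
repeated use of Lemma~\ref{lem:valid}(c).

Consider a round that removes~$T$ and whose last scale is~$s$. If $s>1$, then
the call at scale $s/2$ returned the empty set. As $T$ is valid in~$R$,
Lemma~\ref{lem:search} gives $|T|>s/2$. This inequality also holds when $s=1$.
The scales of the round therefore sum to $2s-1<4|T|$. In a round that stops on
line~\ref{l:reject}, the last scale satisfies $s/2<|R|$, so the scales sum to
less than $4|R|$. The removed sets and this last set~$R$ are pairwise disjoint,
which gives the bound.
\end{proof}

\subsection{Running Time}

\begin{lemma}
\label{lem:time}
If $U_R$ is known, then $\Search(R,s)$ can be executed in $O(ms)$ time.
\end{lemma}

\begin{proof}
Take $K=U_R\setminus F$. The components and the sets~$L_S$ are computed in
$O(m)$ time. We store the arcs of these sets grouped by tail. An agent of a
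small component~$S$ is the tail of at most $|S|\le s$ arcs of~$L_S$.

To execute line~\ref{l:delete}, go through the arcs $(a,c)\in E$ with $c\in S$.
If $a$ lies in a small component $S'\subseteq T$, then examine each
$(a,b)\in L_{S'}$ and delete it unless $b\succ_ac$. This takes $O(s)$ time for
each $(a,c)$, apart from the monitor updates counted below. Since an agent
leaves~$T$ at most once, the total for the call is $O(ms)$.

For line~\ref{l:test}, we run a monitor on every small component and keep a
queue of components waiting to be discarded. Large components enter the queue at
the start, and a small one enters when its monitor first gives a negative
answer. Let $\mu_S$ be the initial value of $|S|+|L_S|$. By
Remark~\ref{rem:monitor}, the monitor of~$S$ takes $O(\mu_Ss)$ time. As
$\sum_S\mu_S\le n+m\le2m$, the monitors take $O(ms)$ time together.
\end{proof}

\begin{theorem}
\label{thm:main}
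For arbitrary asymmetric preference relations, and in particular for partial
orders, SCFFA can be solved deterministically in $O(nm)$ time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:scales} and~\ref{lem:time}, Algorithm~\ref{alg:main} is
correct and spends $O(nm)$ time in \Search. It remains to maintain~$U_R$ and to
compute the witnesses.

For each $(a,b)\in E$, we store the number of houses $c\in A(a)\cap R$ with
$c\succ_ab$. From these counters, $U_R$ can be listed in $O(m)$ time per round.
Initializing them takes $O(\sum_a|A(a)|^2)=O(nm)$ time. When an agent~$c$
leaves~$R$, we update the counters of all arcs $(a,b)$ with $c\in A(a)$. This
takes $O(m)$ time for each~$c$.

On line~\ref{l:witness}, we compute one allocation for each component
$S\subseteq T$, in $O(\mu_S|S|)=O(m|S|)$ time. Over all rounds these components
are pairwise disjoint, so the total is again $O(nm)$.
\end{proof}

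The algorithm behind Theorem~\ref{thm:flow} is intricate. It can be avoided at
the price of randomization and logarithmic factors; see
Appendix~\ref{app:simple}.

\begin{proposition}[$\star$]
\label{prop:simple}
Algorithm~\ref{alg:main} has a randomized implementation that is always correct,
solves its matching problems by the Hungarian method, and takes $O(nm\log^2n)$
expected time.
\end{proposition}

\subsection{Preferences Given by Few Criteria}
\label{sec:criteria}

When preferences are given by criteria, a call at scale~$s$ needs to see only
$O(s)$ houses of each agent.

\begin{theorem}
\label{thm:criteria}
For every fixed~$d$, SCFFA with preferences given by $d$ criteria can be solved
deterministically in $n^{2+o(1)}$ time.
\end{theorem}

\begin{proof}
We run Algorithm~\ref{alg:main} without maintaining~$U_R$. Instead, for each
$a\in R$ and $i\in[d]$, we keep the houses of $A(a)\cap R$ in a doubly linked
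list $\Lambda_i(a)$, in non-increasing order of $r_i(a,\cdot)$. Building the
lists takes $O(m\log n)$ time. If each arc has pointers to its $d$ entries, all
removals take $O(m)$ time. The witnesses are computed on pairwise disjoint
components, so they take $m^{1+o(1)}$ time in total by
Remark~\ref{rem:monitor}. By Lemma~\ref{lem:scales}, it now suffices to execute
$\Search(R,s)$ in $s\,n^{1+o(1)}$ time.

\emph{The candidate set.}
By~\eqref{eq:criteria},
\begin{equation}
\label{eq:prefix}
 W_R(a,b)=\bigcup_{i\in[d]}\{c\in A(a)\cap R: r_i(a,c)\ge\ell_i(a,b)\},
\end{equation}
and the $i$-th set in this union is a prefix of $\Lambda_i(a)$. Call $(a,b)$
\emph{short} if each of these $d$ prefixes has length at most~$s$, and let $K$
be the set of short arcs in $U_R\setminus F$. An arc with at most $s$ rivals is
short, so $K$ is an $s$-candidate set.

Let $B(a)$ be the set of houses that occur among the first $s$ entries of some
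list $\Lambda_i(a)$. Then $|B(a)|\le ds$, and $B(a)$ contains all rivals of a
short arc $(a,b)$. By~(R1), these include $b$ and every house of $A(a)\cap R$
that $a$ prefers to~$b$.

To compute~$K$, we examine the arcs $(a,b)$ with $b\in B(a)$. Such an arc is
short exactly if, for each~$i$, either $\Lambda_i(a)$ has at most $s$ entries or
its $(s+1)$-st entry~$c$ satisfies $r_i(a,c)<\ell_i(a,b)$. A short arc is
undominated exactly if none of the points
$(\ell_1(a,c),\dots,\ell_d(a,c))$ with $c\in B(a)$ lies in the orthant
$\prod_{i}(r_i(a,b),\infty)$. For each agent, this asks for $O(s)$ orthant
queries on $O(s)$ points, which take $O(s\log^dn)$ time by orthogonal range
searching~\cite{Be}. Hence $K$, which has at most $dns$ arcs, and the components
of $(R,K)$ are found in $O(ns\log^dn)$ time.

\emph{The deletions.}
For each agent~$a$ of a small component~$S$ and each $i\in[d]$, put the arcs
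of~$L_S$ with tail~$a$ into a queue $Q_i(a)$, in non-decreasing order
of~$\ell_i$. For each $c\in R$, list the arcs $(a,c)$ with $c\in B(a)$. When $c$
leaves~$T$, consider each listed arc $(a,c)$ whose tail lies in a small
component within~$T$. For every $i\in[d]$, pop from $Q_i(a)$ all arcs $(a,b)$
with $\ell_i(a,b)\le r_i(a,c)$, and delete those that have not yet been deleted.
By~\eqref{eq:prefix}, and because the rivals of a short arc $(a,b)$ lie
in~$B(a)$, this deletes exactly the arcs required on line~\ref{l:delete}. Each
listed arc is considered at most once, and each arc is popped at most $d$ times.
Including the sorting, the cost is $O(ns\log n)$.

\emph{The monitors.}
Line~\ref{l:test} is handled as in Lemma~\ref{lem:time}. Now
$\sum_S\mu_S=O(ns)$ and $\mu_S\le2n^2$, so the monitors take
$\sum_S\mu_S^{1+o(1)}\le s\,n^{1+o(1)}$ time.
\end{proof}

\subsection{Strategyproofness}
\label{sec:sp}

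The algorithm of~\cite{SM} is weakly group-strategyproof: when it returns an
allocation for both the true and the reported preferences, the deviating agents
cannot all gain. A variant of the argument given there shows that every
selection from the strong core has this property. In particular,
Algorithm~\ref{alg:main} has it.

\begin{proposition}
Let $H'$ arise from~$H$ by changing the acceptable houses and preferences of the
agents in a nonempty set~$M$. Let $X$ and $X'$ be in the strong cores of $H$
and~$H'$, respectively. Then some $a\in M$ does not prefer $X'(a)$ to $X(a)$
in~$H$.
\end{proposition}

\begin{proof}
Take $F=\emptyset$ and use induction on~$n$. By Lemma~\ref{lem:valid}(a), $X$
contains a witness of a set~$T$ that is valid in~$N$ for~$H$. If there is an
agent $a\in M\cap T$, then $(a,X(a))$ is undominated and we are done. Otherwise
$T$ is also valid for~$H'$, since validity depends only on the reports of the
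agents in~$T$. By Lemma~\ref{lem:valid}(c), $X$ and $X'$ restrict to strong core
allocations of the two markets on $N\setminus T\supseteq M$, and induction
applies.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

In this section there are no forced or forbidden arcs, and the task is only to
decide whether the strong core is empty.

\subsection{The Number of Comparisons}

Let $k,q,t\ge1$, and let $x$ be an array of bits $x_{ijh}$ with $i\in[k]$,
$j\in[q]$ and $h\in[t]$. The $t$ bits with a fixed pair $(i,j)$ form a
\emph{row}. The market $H(x)$ has the agents $z$, $a_i$, $a'_i$, $b_j$
and~$c_h$, with
\begin{gather*}
 A(z)=\{z,a'_1,\dots,a'_k\},\qquad A(a'_i)=\{a'_i,a_i\},\qquad
 A(b_j)=\{b_j,z\},\qquad A(c_h)=\{c_h,z\},\\
 A(a_i)=\{a_i,a'_i,b_1,\dots,b_q,c_1,\dots,c_t\}.
\end{gather*}
Each~$b_j$ is indifferent between its two acceptable houses. Every other agent
prefers each of its other acceptable houses to its own. The only further
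preferences are
\[
 a'_i\succ_{a_i}c_h\ \text{ for all $i,h$},\qquad\text{and}\qquad
 b_j\succ_{a_i}c_h\ \text{ whenever }x_{ijh}=1.
\]
All these relations are partial orders.

\begin{lemma}
\label{lem:rows}
The strong core of $H(x)$ is nonempty if and only if some row of~$x$ contains
only ones.
\end{lemma}

\begin{proof}
Whatever $x$ is, $U_N$ consists of the arcs $(z,a'_i)$, $(a'_i,a_i)$,
$(a_i,a'_i)$, $(a_i,b_j)$, $(b_j,b_j)$, $(b_j,z)$ and $(c_h,z)$.

Suppose that row $(i,j)$ contains only ones. Take the cycle $(z,a'_i,a_i,b_j)$,
the cycles $(a_g,a'_g)$ for $g\ne i$, and the loops at $b_g$ for $g\neq j$.
These arcs are undominated, and none has a rival~$c_h$. So they witness that
$N\setminus\{c_1,\dots,c_t\}$ is valid. The loops form a solution on
$\{c_1,\dots,c_t\}$, and Lemma~\ref{lem:valid}(b) gives a solution on~$N$.

Conversely, if the strong core is nonempty, then Lemma~\ref{lem:valid}(a) gives
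a valid set~$T$ with a witness~$Z$. No undominated arc enters any~$c_h$, so no
$c_h$ lies in~$T$. Every agent reaches~$z$ along undominated arcs, so $z\in T$.
The arc of~$Z$ entering~$z$ must come from some~$b_j$, and then the arc of~$Z$
entering~$b_j$ must come from some~$a_i$. Since no $c_h$ is a rival of
$(a_i,b_j)$, row $(i,j)$ contains only ones.
\end{proof}

\begin{theorem}
\label{thm:lower}
Let $n\ge16$ and $2n\le m\le n^2$. Consider a randomized algorithm that decides,
with error probability at most $1/3$, whether the strong core of a market with
at most $n$ agents and at most $m$ arcs is empty.
\begin{itemize}
\item[(a)] For partial orders accessed by comparisons, it makes $\Omega(nm)$
 comparisons in the worst case.
\item[(b)] For semiorders given by unit intervals, it reads $\Omega(m)$
 intervals in the worst case.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that deciding whether one of $p$ rows of length~$t$ contains only
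ones requires reading $pt/36$ bits. Bounds of this kind are standard
(cf.~\cite{SW}); we include a proof. Let $x$ have exactly one zero in each row,
at independent uniform positions. Obtain $x'$ by flipping the zero of a
uniformly chosen row. With the same coin tosses, the runs on $x$ and~$x'$ agree
unless the run on~$x$ reads the flipped bit. Their acceptance probabilities
differ by at least $1/3$, so the run on~$x$ reads at least $p/3$ zeros in
expectation.

Now fix one row, and condition on the coin tosses and on all other rows. Until
the zero of this row is found, its positions are read in a fixed order. The zero
is therefore among the first $\lfloor t/6\rfloor$ distinct positions read with
probability at most $1/6$. Hence the expected number of rows in which more than
$t/6$ positions are read is at least $p/3-p/6=p/6$, as required.

Put $k=\lceil m/(4n)\rceil$ and $q=\lfloor n/16\rfloor$, and let $1\le t\le q$.
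Then $k\le m/(2n)$ and $q\ge n/32$. The market $H(x)$ has
$2k+q+t+1\le5n/8+3\le n$ agents. It has at most $n\le m/2$ loops, and
$3k+(k+1)(q+t)\le7kq\le m/2$ other arcs. By Lemma~\ref{lem:rows}, the algorithm
solves the above problem with $p=kq$.

For~(a), take $t=q$. A comparison reveals at most one bit of~$x$, and
$kq^2=\Omega(nm)$. For~(b), take $t=1$. The preferences of~$a_i$ are represented
by the intervals $[u,u+1]$, where $u$ equals $-2$ for~$a_i$, $0$ for~$c_1$,
$1+x_{ij1}$ for~$b_j$, and $2$ for~$a'_i$. The other agents have weak orders
that do not depend on~$x$. An interval reveals at most one bit, and
$kq=\Omega(m)$.
\end{proof}

\subsection{Short Preference Lists and B\"uchi Games}

The markets in Theorem~\ref{thm:lower}(a) have agents with long lists, so that
theorem does not exclude a faster algorithm when all lists are short. For that
case we give a reduction.

In a \emph{B\"uchi game}, Adam and Eve move a token forever along the arcs of a
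finite digraph in which every vertex has a successor. The token starts at a
given vertex. Each vertex belongs to one player, who chooses the next move from
it. Adam wins if a given vertex set~$B$ is visited infinitely often, and Eve
wins otherwise. Games with $\nu$ vertices can be solved in $O(\nu^2)$
time~\cite{CH}, and in $O(\nu^2/\log\nu)$ time if they have $O(\nu)$
arcs~\cite{CJH}. To our knowledge, no $O(\nu^{2-\varepsilon})$ bound with
$\varepsilon>0$ is known even in the latter case.

\begin{theorem}[$\star$]
\label{thm:buchi}
From a B\"uchi game with $\mu$ arcs, one can construct in $O(\mu)$ time a market
with $O(\mu)$ agents whose strong core is nonempty if and only if Eve has a
winning strategy. Each agent of this market accepts at most four houses and has
a semiorder.
\end{theorem}

Theorem~\ref{thm:main} solves such markets in $O(n^2)$ time. Improving this to
$O(n^{2-\varepsilon})$, where $0<\varepsilon\le1$, would decide B\"uchi games in
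$O(\mu^{2-\varepsilon})$ time. The proof, in Appendix~\ref{app:buchi}, encodes
each move of Eve by the three-agent configuration with which~\cite{SM} shows
that the Quint--Wako characterization does not extend to partial orders.

\section{Conclusion}
\label{sec:conclusion}

With preferences accessed by comparisons, finding an allocation in the strong
core takes $\Theta(nm)$ time in the worst case. This holds for partial orders,
and neither arc restrictions nor intransitivity increase the cost. For
semiorders and for a fixed number of criteria, $n^{2+o(1)}$ time suffices.

Two questions remain. Can perfect matchings be monitored under deletions by an
elementary deterministic algorithm in $O(\mu|S|)$ total time? This would remove
flow algorithms from Theorem~\ref{thm:main}. And does Theorem~\ref{thm:buchi}
have a converse, so that a truly subquadratic algorithm for sparse B\"uchi games
would give one for markets with short lists?

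\appendix

\section{Additional material for Section~\ref{sec:find}}
\label{app:simple}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
We construct a monitor for $(S,L)$ that is always correct and takes
$O(\mu\nu\log^2(2\nu))$ expected time on every fixed sequence of deletions,
where $\nu=|S|$ and $\mu=|S|+|L|$. The deletions made by \Search{} depend on the
monitors only through their answers, so they do not depend on any coin tosses.
The proof of Lemma~\ref{lem:time} then gives $O(ms\log^2n)$ expected time per
call. Witnesses can be found by augmenting paths in $O(\mu\nu)$ time, so the
proposition follows as in Theorem~\ref{thm:main}.

We use random weights to make an optimal matching change rarely, an idea
familiar from the perturbed leader method~\cite{KV}. Give the edges of the
bipartite graph of Remark~\ref{rem:monitor} independent integer weights with
$\Pr[w(e)\ge j]=2^{-j}$ for $j=0,1,2,\dots$. Maintain a maximum-weight perfect
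matching and an optimal dual solution by the Hungarian
method~\cite[Chapter~17]{Sch}. One phase of this method is a shortest path
computation and takes $O(\mu\log(2\nu))$ time. The initialization needs at most
$\nu$ phases. Deleting an unmatched edge needs none. After a matched edge is
deleted, the dual solution is still feasible and the other matched edges are
still tight, so one phase restores optimality or shows that no perfect matching
is left. In the latter case all further answers are negative.

It remains to count the deletions of matched edges. Assume that the initial
graph has a perfect matching, and let $e_1,\dots,e_\tau$ be the deletions after
which one still exists. Let $\Phi_i$ be the maximum weight of a perfect matching
after $i$ deletions. Fix $i\in[\tau]$ and condition on all weights except
$w=w(e_i)$. If $e_i$ lies in no perfect matching just before its deletion, then
it is unmatched and $\Phi_{i-1}=\Phi_i$. Otherwise, the best perfect matching
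through~$e_i$ has weight $w+\beta$, where $\beta$ and $\Phi_i$ do not depend
on~$w$. Put $\alpha=\Phi_i-\beta$. Then $\Phi_{i-1}-\Phi_i=\max\{w-\alpha,0\}$,
and $e_i$ can be matched only if $w\ge\alpha$. Moreover,
\[
 \mathbb{E}[\max\{w-\alpha,0\}]=\sum_{j\ge1}\Pr[w\ge\alpha+j]
 \ge\sum_{j\ge1}2^{-j}\Pr[w\ge\alpha]=\Pr[w\ge\alpha].
\]
Thus the probability that $e_i$ is matched when it is deleted is at most
$\mathbb{E}[\Phi_{i-1}-\Phi_i]$. Summing over~$i$ and adding the deletion that
destroys the last perfect matching, the expected number of phases after the
initialization is at most
\[
 1+\mathbb{E}[\Phi_0]\le1+\nu\,\mathbb{E}\bigl[\max_ew(e)\bigr]
 \le1+\nu\sum_{j\ge1}\min\{1,\nu^22^{-j}\}=O(\nu\log(2\nu)).\qedhere
\]
\end{proof}

\section{Additional material for Section~\ref{sec:lower}}
\label{app:buchi}

A \emph{positional strategy} of Eve selects one successor for each of her
vertices. We use the positional determinacy of B\"uchi games (see~\cite{Zi}):
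from each vertex exactly one player has a winning strategy, and Eve has one
positional strategy that wins from all vertices from which she can win.

\begin{proof}[Proof of Theorem~\ref{thm:buchi}]
Let $G$ be the game graph and $w$ the start vertex. We may assume that all
out-degrees are at most two: replace the arcs leaving a vertex by a binary tree
whose new vertices lie outside~$B$ and belong to the same player.

We first build a game~$G'$ in which Eve may restart the play. Replace every
vertex~$v$ by a path $v^-\to v^\circ\to v^+$, where $v^-$ belongs to Adam,
$v^\circ$ to Eve, and $v^+$ to the owner of~$v$. Replace every arc $(u,v)$ by
$(u^+,v^-)$. Add a vertex~$\rho$ of Adam, the arc $(\rho,w^-)$, and all arcs
$(v^\circ,\rho)$. Adam's target set is $B'=\{\rho\}\cup\{v^-:v\in B\}$. The
graph~$G'$ has no loops, its out-degrees are one or two, all of~$B'$ belongs to
Adam, and every cycle contains a vertex of Eve. For a positional
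strategy~$\sigma$ of Eve, let $G'_\sigma$ consist of the arcs leaving Adam's
vertices and the arcs selected by~$\sigma$.

\begin{claim}
\label{clm:game}
Eve wins $G$ from~$w$ if and only if, for some~$\sigma$, no cycle of $G'_\sigma$
meets~$B'$.
\end{claim}

\begin{claimproof}
By positional determinacy, the second condition says that Eve wins~$G'$ from
every vertex. If she wins $G$ from~$w$, then in~$G'$ she moves to~$\rho$ at her
first opportunity and afterwards follows her winning strategy, never returning
to~$\rho$. If Adam wins $G$ from~$w$, then he wins $G'$ from~$w^-$ by restarting
his strategy after each visit to~$\rho$. Indeed, either $\rho$ is visited
infinitely often, or the play eventually follows his strategy without
interruption.
\end{claimproof}

We now define the market. For a vertex~$v$ of~$G'$, let $v_1$ and $v_2$ be its
successors, with $v_1=v_2$ if it has only one. Create a \emph{triangle}
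$\Delta_v=\{z_v,x_v^1,x_v^2\}$ of agents, with $A(z_v)=\Delta_v$ and
$A(x_v^i)=\Delta_v\cup\{z_{v_i}\}$ for $i=1,2$. We call $(x_v^i,z_{v_i})$ an
\emph{exit arc}. The six arcs between distinct agents of~$\Delta_v$ are
\emph{inner arcs}; they form two cycles of length three. Every agent prefers
each of its other acceptable houses to its own. The only further preferences are
the following, for $i=1,2$.
\begin{itemize}
\item If $v$ belongs to Eve, then $x_v^i$ prefers $z_v$ to $z_{v_i}$.
\item If $v\in B'$, then $x_v^i$ prefers $z_{v_i}$ to both $z_v$ and
 $x_v^{3-i}$.
\end{itemize}
In the first case, the preferences of~$x_v^i$ are represented by unit intervals
with left endpoints $0,2,3,4$ for $x_v^i,z_{v_i},x_v^{3-i},z_v$, respectively.
All other preferences are weak orders. The construction takes $O(\mu)$ time.

Call an allocation \emph{triangular} if it consists of one cycle of length three
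in each triangle.

\begin{claim}
\label{clm:tri}
Every allocation~$X$ in the strong core is triangular.
\end{claim}

\begin{claimproof}
Let $v$ belong to Eve. All inner arcs of~$\Delta_v$ are undominated. If $X$
contained the exit arc of~$x_v^i$, then the cycle of length three in~$\Delta_v$
through $(x_v^i,z_v)$ would block~$X$. So $X$ has no exit arc leaving a triangle
of Eve. A cycle of~$X$ containing any exit arc projects to a closed walk
in~$G'$, which passes through a vertex of Eve. It follows that $X$ has no exit
arcs at all. No agent has a preference between the heads of its two inner arcs.
Hence, if $X$ had a loop in some triangle, either cycle of length three in that
triangle would block~$X$. An allocation without loops on three agents is a cycle
of length three.
\end{claimproof}

Let $X$ be triangular. For each vertex~$v$ of Eve there is exactly one~$i$ with
$X(x_v^i)=x_v^{3-i}$, and then $X(x_v^{3-i})=z_v$. Put $\sigma(v)=v_i$. Every
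positional strategy arises in this way from some triangular allocation. The arcs
$(a,c)$ with $c\succeq_aX(a)$ are precisely the inner arcs, both exit arcs of
each triangle of Adam, and, in each triangle of Eve, the exit arc of the
agent~$x_v^i$ just selected. Among them, $c\succ_aX(a)$ holds exactly for the
exit arcs of the triangles~$\Delta_v$ with $v\in B'$.

A cycle blocking~$X$ therefore projects to a closed walk in $G'_\sigma$ that
meets~$B'$, and this walk contains a cycle that meets~$B'$. Conversely, a cycle
of $G'_\sigma$ that meets~$B'$ lifts to a blocking cycle: replace each of its
arcs $(v,u)$ by a path $z_v\to x_v^i\to z_u$ whose exit arc is among those just
listed. Thus $X$ is in the strong core if and only if no cycle of $G'_\sigma$
meets~$B'$. Together with Claims~\ref{clm:game} and~\ref{clm:tri}, this proves
the theorem.
\end{proof}

\end{document}
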